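# Exact Dirac-Sea Contributions to Proton GTMDs in the Chiral Quark Soliton Model: Discontinuities, Orbital Angular Momentum, and Spin–Orbit Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive results for the leading-twist quark generalized transverse-momentum-dependent distributions (GTMDs) of the chiral quark soliton model that hold to all orders in the chiral field. We obtain in closed form every discontinuity in $x$ of the vector, axial-vector, and tensor correlators, in both isospin channels and at any skewness. At $x\to0$, this determines the complete phase-space distribution of the isosinglet spin–orbit correlation (SOC) of quarks plus antiquarks. Its integral is exactly minus their number density. We also obtain the exact asymptotic forms of the isosinglet orbital angular momentum (OAM) and SOC at large transverse distance and at large transverse momentum. In both limits, the OAM of quarks and of antiquarks is parallel to the proton spin and antiparallel to their own spin.

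## I. Introduction

GTMDs describe the joint dependence of parton distributions on transverse momentum and momentum transfer [1]. Their Fourier transforms at zero skewness are Wigner distributions, whose moments give the OAM and SOC of quarks [2]. The chiral quark soliton model (CQSM) [3] predicts these quantities for antiquarks as well, because it contains the Dirac sea polarized by the pion field [4].

Analytic studies of the sea have mostly kept the lowest order of an expansion in the chiral field or its gradients. This approximation revealed discontinuities of the generalized parton distribution (GPD) $H^{u+d}$ at $x=\pm\xi$ [5], the pion pole of $\widetilde E^{u-d}$ [6], and a power tail in transverse momentum [7]. The pion cloud has been related to peripheral parton densities [8] and to the momentum-integrated angular momentum density [9]. The $x$ dependence of the OAM [10] and the integrated OAM and SOC [11] have also been studied. The soliton field, however, is neither weak nor slowly varying, so the accuracy of the lowest order is not evident.

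Explicit sums over the sea at nonzero momentum transfer have recently become available [12–14]. In particular, Minamiguchi and Uji [13] computed the vector and axial-vector GTMDs numerically. At $x=\pm0.1$, they found isosinglet OAM along the proton spin and negative SOC, for quarks and antiquarks alike. They also found sharp structures near $x=\pm\xi$ and a near cancellation of the sea in the integrated SOC. Their method uses a finite box and Gaussian smearing, which do not resolve discontinuities or asymptotic tails.

In this work, we bound the exact quark propagator uniformly in the light-front energy and use the bound to sum the sea analytically in three regimes. First, we find all discontinuities in $x$, including those of the chiral-odd correlators. This gives the exact relation $C^q+C^{\bar q}=-(q+\bar q)$ at $x\to0$. Second, we obtain the OAM and SOC phase-space densities at large distance in the regularized chiral-limit model of Ref. [13]. Third, we obtain their large-momentum tails before regularization. These tails have the signs found in Ref. [13] for every $x\neq0$ and every exponentially localized profile.

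## II. Quark GTMDs at large $N_c$

We follow the conventions of Ref. [13]. In the absence of gluon fields, the correlator is

$$
W^{[\Gamma]}_{S'S}=\frac12\int\frac{dw^-d^2w_\perp}{(2\pi)^3}\,e^{ik\cdot w}\,\langle P',S'|\bar q(-\tfrac w2)\Gamma q(\tfrac w2)|P,S\rangle\Big|_{w^+=0}. \tag{1}
$$

In the Breit frame, $\boldsymbol\Delta=(\boldsymbol\Delta_\perp,-2\xi M_N)$ and $t=-\boldsymbol\Delta^2$. We take $\xi\ge0$. From now on, $\mathbf k$ and $\mathbf b$ are the transverse momentum and position, $k$ and $b$ are their lengths, and $\mathbf b\times\mathbf k=b^1k^2-b^2k^1$.

We label $\Gamma=\gamma^+,\ i\sigma^{j+}\gamma_5,\ \gamma^+\gamma_5$ by $\mu=0,\ j,\ 3$, with $j=1,2$, and write

$$
W^{[\Gamma]}_{S'S}=\delta_{S'S}\,\mathcal S_\mu+(\sigma^a)_{S'S}\,\mathcal V^a_\mu . \tag{2}
$$

At large $N_c$, the chiral-even GTMDs follow from [13]

$$
\begin{aligned}
\mathcal S_0^{u+d}&=F_{1,1}^{u+d}, & \mathcal S_3^{u+d}&=-\frac{i\,\mathbf k\times\boldsymbol\Delta_\perp}{M_N^2}G_{1,1}^{u+d},\\
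\mathcal V_0^i&=\frac{i\epsilon^{ij}}{M_N}(k^jF_{1,2}+\Delta^jF_{1,3}), & \mathcal V_3^i&=\frac{k^iG_{1,2}+\Delta^iG_{1,3}}{M_N},\\
\mathcal V_0^3&=\frac{i\,\mathbf k\times\boldsymbol\Delta_\perp}{M_N^2}F_{1,4}, & \mathcal V_3^3&=G_{1,4}.
\end{aligned}\tag{3}
$$

The last two lines apply to both $u+d$ and $u-d$. The function $F_{1,1}^{u-d}$ is a combination of $\mathcal S_0^{u-d}$ and $\mathcal V_0^{u-d,i}$, and $G_{1,1}^{u-d}$ is a combination of $\mathcal S_3^{u-d}$ and $G_{1,2}^{u-d}$.

## III. GTMDs in the chiral quark soliton model

This section converts the sums over quark states into one integral over imaginary light-front energy.

### A. Model

The Hamiltonian is $H=H_0+V$, where

$$
H_0=\boldsymbol\alpha\cdot\mathbf p+\beta M,\qquad V=\beta M(-\Sigma+i\gamma_5\,\boldsymbol\tau\cdot\boldsymbol\Pi), \tag{4}
$$

with $\Sigma=1-\cos F(r)$, $\boldsymbol\Pi=\mathbf e_r\sin F(r)$, and $F(0)=-\pi$. The potential anticommutes with $\boldsymbol\alpha$. With $P_\pm=(1\pm\alpha^3)/2$, it satisfies

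$$
P_\pm VP_\pm=0,\qquad V^2=2M^2\Sigma . \tag{5}
$$

We assume that the chiral field is smooth. For $m_\pi>0$, $F$ and its derivatives decay exponentially. For $m_\pi=0$, we take $F=-r_0^2/r^2+O(r^{-3})$, with one more power of $1/r$ for each derivative. The Goldberger–Treiman relation gives $r_0^2=3g_A/(8\pi f_\pi^2)$ [15]. We also assume that $H$ has no zero eigenvalue, for the quark mass or for the regulator masses. The profile need not be self-consistent.

We define $\tilde f(\mathbf q)=\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}f(\mathbf r)$. Then $\tilde\Sigma$ is real and radial, and

$$
\tilde{\boldsymbol\Pi}(\mathbf q)=i\mathbf q\,g(q), \tag{6}
$$

where $g$ is real. In the chiral limit, $g\simeq4\pi r_0^2/q^2$ at small $q$.

The double Pauli–Villars subtraction [16] sums the sea over masses $M_i=(M,\Lambda_1,\Lambda_2)$, with $\Lambda_{1,2}>M$. The weights obey $c_0=1$ and $\sum c_iM_i^2=\sum c_iM_i^4=0$. Our chiral-even results depend on the regulator only through

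$$
\Psi(k^2)=\frac{N_c}{4\pi^3}\sum_i\frac{c_iM_i^2}{k^2+M_i^2}
=\frac{N_c}{4\pi^3}\frac{M^2(\Lambda_1^2-M^2)(\Lambda_2^2-M^2)}{\prod_i(k^2+M_i^2)} \tag{7}
$$

and $\Psi_L=-k^2\Psi'(k^2)$. Both are positive for $k>0$, and $\int d^2k\,\Psi=\int d^2k\,\Psi_L=f_\pi^2$. Matrix equations below refer to a single mass.

### B. Leading isospin combinations at $O(\Omega^0)$

Let $\psi_n$ be the eigenfunctions of $H$, and let $\varphi_n=e^{iE_nz}\psi_n$ be their values on the light front. Define

$$
\mathbf p_{1,2}=(\mathbf k_{1,2},X_{1,2}),\qquad \mathbf k_{1,2}=\mathbf k\mp\tfrac12\boldsymbol\Delta_\perp,\qquad X_{1,2}=(x\pm\xi)M_N , \tag{8}
$$

and write $O_{12}=\langle\mathbf p_1|O|\mathbf p_2\rangle$. For example, $V_{12}=\tilde V(-\boldsymbol\Delta)/(2\pi)^3$. The sums of Ref. [13] are traces of the vacuum-subtracted density matrix

$$
\varrho=2\sum_{n\in\mathrm{occ}}P_+\langle\mathbf p_1|\varphi_n\rangle\langle\varphi_n|\mathbf p_2\rangle P_+-(V\to0). \tag{9}
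$$

Explicitly,

$$
\mathcal S_\mu^{u+d}=M_NN_c\,\mathrm{tr}(s^\mu\varrho),\qquad
\mathcal V_\mu^{u-d,a}=-\frac{M_NN_c}{3}\,\mathrm{tr}(\tau^as^\mu\varrho). \tag{10}
$$

Here $s^0=1$, while $s^j=\gamma^j\gamma_5$ and $s^3=\gamma_5$ act as Pauli matrices on the range of $P_+$. The trace runs over two helicities and two flavors.

The canonical light-front anticommutator is the completeness relation

$$
2\sum_{\mathrm{all}\ n}P_+|\varphi_n\rangle\langle\varphi_n|P_+=P_+ . \tag{11}
$$

In the model, this is the standard statement that the vacuum-subtracted sums over occupied and non-occupied states cancel [4, 13].

Now introduce $R(\omega)=(2\omega P_+-H)^{-1}$, a Dirac analog of Faddeev's Green function [17]. The Dirac equation gives $(2\omega P_+-H)\varphi_n=2(\omega-E_n)P_+\varphi_n$. Hence $2P_+RP_+$ is the sum in Eq. (11) with the weight $1/(\omega-E_n)$. We use $\theta(-E)=\frac12+\int\frac{d\nu}{2\pi}(i\nu-E)^{-1}$, with symmetric limits. The negative-energy states then contribute

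$$
\varrho_{\rm sea}=\int_{-\infty}^{\infty}\frac{d\nu}{\pi}\,P_+\,[R(i\nu)-R_0(i\nu)]_{12}\,P_+ . \tag{12}
$$

The difference $\varrho-\varrho_{\rm sea}$ involves only the discrete valence level. Its wave function is smooth and exponentially localized, so it contributes to none of the discontinuities or power tails below.

With $m_{\mathbf k}=\boldsymbol\alpha_\perp\cdot\mathbf k+\beta M$, the free propagator is

$$
R_0=\frac{2\omega P_-+\alpha^3p_z+m_{\mathbf p_\perp}}{D},\qquad D=2\omega p_z-\mathbf p^2-M^2 . \tag{13}
$$

We write $m_j=m_{\mathbf k_j}$, so that $m_j^2=k_j^2+M^2$. We also set $e_j=X_j^2+m_j^2$ and $D_j=2i\nu X_j-e_j$. The identity $R-R_0=R_0(V+VRV)R_0$ gives

$$
\varrho_{\rm sea}=\int\frac{d\nu}{\pi}\,\frac{P_+(X_1+m_1)\,[V_{12}+T(\nu)]\,(X_2+m_2)P_+}{D_1D_2},\qquad T=(VRV)_{12}. \tag{14}
$$

No expansion has been made, since $T$ contains the exact propagator.

### C. Subleading isospin combinations at $O(\Omega^1)$

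For rotation about the axis $a$ with angular velocity $\lambda$, set $h=\lambda\tau^a/2$. The states are now those of $H+h$, and $\varphi_n=e^{i(E_n-h)z}\psi_n$. Let $\varrho^a_\lambda$ be the corresponding matrix (9). First-order perturbation theory in $h$ reproduces the double sums of Ref. [13] in the form

$$
\mathcal V_\mu^{u+d,a}=\frac{M_NN_c}{2I}\,\partial_\lambda\mathrm{tr}(s^\mu\varrho_\lambda^a),\qquad
\mathcal S_\mu^{u-d}=-\frac{M_NN_c}{6I}\sum_a\partial_\lambda\mathrm{tr}(\tau^as^\mu\varrho^a_\lambda), \tag{15}
$$

at $\lambda=0$, where $I$ is the moment of inertia. The derivation of Eq. (14) goes through with

$$
i\nu\to i\nu-h,\qquad V\to e^{-ihz}Ve^{ihz}=V+\lambda V'+O(\lambda^2), \tag{16}
$$

where $V'=iM\beta\gamma_5\,z\,\boldsymbol\tau\cdot(\mathbf e_a\times\boldsymbol\Pi)$.

For $m_\pi=0$, $V'$ is not square integrable. Our $O(\Omega^1)$ statements then refer to matrix elements between arbitrary smooth transverse wave packets.

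## IV. Exact results for GTMDs

### A. Separation of the discontinuous part

Appendix A shows that the blocks $T_{\pm\pm}=P_\pm TP_\pm$ and $T_{\pm\mp}=P_\pm TP_\mp$ behave at large $|\nu|$ as

$$
T_{--}=\frac{(V^2)_{12}P_-}{2i\nu}+O(|\nu|^{-5/4}),\qquad T_{\pm\mp}=O(|\nu|^{-1/4}),\qquad T_{++}=O(|\nu|^{3/4}), \tag{17}
$$

uniformly for bounded $\mathbf p_1$ and $\mathbf p_2$. They enter Eq. (14) through

$$
X_1T_{++}X_2+X_1T_{+-}m_2+m_1T_{-+}X_2+m_1T_{--}m_2 .
$$

Subtract $(V^2)_{12}P_-/[2(i\nu+M)]$ from $T_{--}$. What remains of this numerator is bounded by a constant times $(1+|\nu X_1|)(1+|\nu X_2|)(1+|\nu|)^{-5/4}$, in units of $M$. The first two factors are canceled by $|D_1D_2|$. The integrand thus has an integrable bound that does not depend on $X_1$ or $X_2$. Dominated convergence gives

$$
\boxed{\ \varrho=\varrho^{(1)}+2M^2\,\Sigma_{12}\,m_1m_2\,J+\varrho_{\rm cont}\ } \tag{18}
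$$

where $\varrho_{\rm cont}$ is jointly continuous in $x$, $\xi$, $\mathbf k$, and $\boldsymbol\Delta_\perp$.

The two explicit terms follow from residues. The term linear in $V$ survives only when the zeros of $D_1$ and $D_2$ lie on opposite sides of the contour:

$$
\varrho^{(1)}=\theta(\xi-|x|)\,\frac{X_2\,m_1V_{12}+X_1V_{12}\,m_2}{X_1e_2-X_2e_1}. \tag{19}
$$

The subtracted term gives

$$
J=\int\frac{d\nu}{2\pi}\frac{1}{(i\nu+M)D_1D_2}=
\begin{cases}
0, & x<-\xi,\\[4pt]
\dfrac{X_1}{(e_1+2MX_1)(X_1e_2-X_2e_1)}, & |x|<\xi,\\[10pt]
\dfrac{1}{(e_1+2MX_1)(e_2+2MX_2)}, & x>\xi .
\end{cases}\tag{20}
$$

We denote a jump by $[f]_{x_0}=f(x_0+0)-f(x_0-0)$.

### B. Nonzero skewness

For $\xi>0$, the function $J$ is continuous. The exact jumps therefore come from Eq. (19) alone:

$$
[\varrho]_{-\xi}=-m_1^{-1}V_{12},\qquad [\varrho]_{\xi}=-V_{12}\,m_2^{-1}. \tag{21}
$$

Through Eq. (10), these matrices give the jumps for every quark polarization, including transverse polarization.

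For $\mu=0$ and $3$, only the terms $\beta M$ of $m_{1,2}$ survive the trace. The denominator of Eq. (19) equals $2\xi M_N(Q^2+M^2)$, with

$$
Q^2=\Big(\mathbf k+\frac{x}{2\xi}\boldsymbol\Delta_\perp\Big)^2-\Big(1-\frac{x^2}{\xi^2}\Big)\frac t4 .
$$

The only nonzero chiral-even traces for $|x|<\xi$ are

$$
\mathcal S_0^{u+d\,(1)}=-2M_N\frac{x}{\xi}\,\tilde\Sigma\,\Psi(Q^2),\qquad
\mathcal V_3^{u-d,a\,(1)}=\frac23M_N\Delta^a g\,\Psi(Q^2), \tag{22}
$$

where $\tilde\Sigma$ and $g$ are evaluated at $\sqrt{-t}$. It follows that

$$
\begin{aligned}
{}[F_{1,1}^{u+d}]_{\mp\xi}&=2M_N\tilde\Sigma\,\Psi(k_{1,2}^2),\\
[G_{1,3}^{u-d}]_{\mp\xi}&=\pm\tfrac23M_N^2\,g\,\Psi(k_{1,2}^2),\\
[G_{1,4}^{u-d}]_{\mp\xi}&=-2\xi\,[G_{1,3}^{u-d}]_{\mp\xi}.
\end{aligned}\tag{23}
$$

For $\tilde\Sigma>0$, the first line matches the pattern reported in Ref. [13]: the sea is enhanced just above $x=-\xi$ and suppressed just below $x=\xi$.

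Equation (18) also establishes the role of pion exchange suggested there for $G_{1,3}^{u-d}$. Its last two terms stay bounded as $\boldsymbol\Delta\to0$, even for $m_\pi=0$. The full correlator in the chiral limit therefore obeys

$$
\mathcal V_3^{u-d,a}=\theta(\xi-|x|)\,\frac{g_AM_N\Delta^a}{-t}\,\frac{\Psi(k^2)}{f_\pi^2}+O(1). \tag{24}
$$

This extends the pion pole of Ref. [6] to GTMDs and shows that its residue has no higher-order corrections.

### C. Zero skewness

At $\xi=0$, the term $\varrho^{(1)}$ is absent, and $J$ jumps by $1/(m_1^2m_2^2)$ at $x=0$. Using $\alpha^j\beta=i\epsilon^{jl}s^l$ on the range of $P_+$, we obtain

$$
[\varrho]_0=\frac{2M^2\tilde\Sigma}{(2\pi)^3}\,
\frac{M^2+\mathbf k_1\cdot\mathbf k_2+i(\mathbf k\times\boldsymbol\Delta_\perp)s^3-iM\,\boldsymbol\Delta_\perp\times\mathbf s}{(k_1^2+M^2)(k_2^2+M^2)} . \tag{25}
$$

This matrix is an isosinglet, and its last term is the chiral-odd jump. With $\Psi_{12}=[\Psi(k_1^2)-\Psi(k_2^2)]/(k_2^2-k_1^2)$, the other terms give

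$$
\begin{aligned}
{}[F_{1,1}^{u+d}]_0&=2M_N\tilde\Sigma\,\big[\Psi(k_1^2)+\Psi(k_2^2)-\Delta_\perp^2\Psi_{12}\big],\\
[G_{1,1}^{u+d}]_0&=-4M_N^3\,\tilde\Sigma\,\Psi_{12}.
\end{aligned}\tag{26}
$$

For both functions, the value at $x<0$ is minus the antiquark distribution at $-x$. Equation (26) is thus the *complete* quark-plus-antiquark distribution at $x\to0^+$. In the forward limit, with $q=u+d$,

$$
q(0^+)+\bar q(0^+)=4M_Nf_\pi^2\int d^3r\,(1-\cos F). \tag{27}
$$

If the pion mass enters through the usual energy term $m_\pi^2f_\pi^2\int d^3r\,\Sigma$, that term is the sigma term. The right-hand side is then $4M_N\sigma_{\pi N}/m_\pi^2$.

### D. Rotational corrections

The estimates (17) persist under the replacement (16) and may be differentiated in $\lambda$ (Appendix A). In the external propagators, $h$ appears only as $hX_j$, so it drops out of the jumps. At $x=\pm\xi$, the rotational jumps are therefore given by Eq. (21) with $V\to V'$. Their traces in Eq. (15) vanish, because the flavor traces of $V'$ and $\tau^aV'$ are zero. At $\xi=0$, the jump depends only on $V^2$, which the rotation leaves unchanged.

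All coefficients in Eq. (15) are thus continuous in $x$. Of the sixteen functions $F_{1,n}^{u\pm d}$ and $G_{1,n}^{u\pm d}$, only the three in Eq. (23) jump at nonzero skewness. Only the two in Eq. (26) jump at zero skewness.

## V. Wigner distribution

We now set $\xi=0$ and $X=xM_N$. The Wigner distributions are

$$
\rho^{[\Gamma]}=\int\frac{d^2\Delta_\perp}{(2\pi)^2}\,e^{-i\boldsymbol\Delta_\perp\cdot\mathbf b}\,W^{[\Gamma]} .
$$

We consider the isosinglet combination in two limits.

1. *Large distance.* Here $m_\pi=0$, the Pauli–Villars subtraction is included, and $b\to\infty$ at fixed $k$ and fixed $v=|X|b>0$. The distributions are understood to be averaged with an arbitrary fixed smooth resolution in $\mathbf b$ and $\mathbf k$.

2. *Large momentum.* Here $m_\pi>0$, and $k\to\infty$ at fixed $x\ne0$, before the Pauli–Villars subtraction. We use only moments integrated over $\mathbf b$. In this limit, $\Psi$ and $\Psi_L$ both stand for $N_cM^2/(4\pi^3k^2)$.

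Appendix B bounds the sum of all terms beyond second order in $V$. At large distance it is $O(b^{-5}\ln b)$ at $O(\Omega^0)$ and $O(b^{-4}\ln b)$ at $O(\Omega^1)$. At large momentum its chiral-even part is $O(k^{-4})$. The terms retained below are larger than these errors.

To evaluate the second order, set $R=R_0$ in $T$ and call the intermediate momentum $\mathbf l$. We close the contour away from the zeros of $D_{1,2}$. This encloses the pole $\omega=(\mathbf l^2+M^2)/(2l_z)$ when $l_zX<0$. The residue of $R_0$ there is

$$
\tfrac12\,(1+m_{\mathbf l_\perp}/l_z)\,P_+\,(1+m_{\mathbf l_\perp}/l_z).
$$

With $y=X-l_z$ and $\zeta=X/y\in(0,1)$, the external denominators become

$$
-(1-\zeta)D_j=(1-\zeta)m_j^2+\zeta m_{\mathbf l_\perp}^2+\zeta(1-\zeta)y^2 .
$$

Writing $\mathbf q_{1,2}=\mathbf p_{1,2}-\mathbf l=(\mathbf q_\perp\mp\boldsymbol\Delta_\perp/2,\,y)$ and $\boldsymbol\kappa_j=\mathbf k_j-\zeta\mathbf q_{j\perp}$, we find

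$$
\varrho^{(2)}=\mathrm{sgn}(x)\int_{y/X>1}\frac{dy\,d^2q_\perp}{(2\pi)^6}\,\Phi_1\Phi_2^\dagger, \tag{28}
$$

$$
\Phi_j=\frac{\boldsymbol\alpha_\perp\cdot\boldsymbol\kappa_j\,\tilde V(\mathbf q_j)+M\big[(1-\zeta)\beta\tilde V(\mathbf q_j)-\zeta\tilde V(\mathbf q_j)\beta\big]}{\kappa_j^2+M^2+\zeta(1-\zeta)\mathbf q_j^2}. \tag{29}
$$

The function $\Phi_j$ is the known lowest-order pair wave function [7, 18].

In both limits, $\Phi_j$ reduces to $m_{\boldsymbol\kappa_j}^{-1}\tilde V(\mathbf q_j)$. At large distance this holds because $\mathbf q_j=O(1/b)$, $\Sigma$ is negligible, and the pion part of $V$ anticommutes with $\beta$. At large momentum, the mass terms affect the chiral-even traces only at $O(k^{-4})$. The shift of the denominators by $hX$ also lies within the stated errors.

To first order in $\mathbf q_\perp$ and $\boldsymbol\Delta_\perp$, the chiral-even part of $m_{\boldsymbol\kappa_1}^{-1}m_{\boldsymbol\kappa_2}^{-1}$ is

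$$
\frac1{k^2+M^2}+\frac{2\zeta\,\mathbf k\cdot\mathbf q_\perp+i(1-\zeta)(\mathbf k\times\boldsymbol\Delta_\perp)s^3}{(k^2+M^2)^2}. \tag{30}
$$

Define the four-component field $\phi(y,\mathbf b)=\int dz\,e^{-iyz}(\Sigma,\boldsymbol\Pi)$, its density $n=|\phi|^2$, and its current $\mathbf j=\mathrm{Im}\,\phi^*\!\cdot\nabla_b\phi$. Taking the traces and the Fourier transform gives

$$
\begin{aligned}
\rho^{[\gamma^+]}&\simeq\mathrm{sgn}(x)\,\frac{M_N}{\pi}\int_{y/X>1}dy\,\big[n\,\Psi-2\zeta\,\mathbf k\cdot\mathbf j\,\Psi'\big],\\
\rho^{[\gamma^+\gamma_5]}&\simeq\mathrm{sgn}(x)\,\frac{M_N}{\pi}\int_{y/X>1}dy\,(1-\zeta)\,(\mathbf k\times\nabla_bn)\,\Psi' .
\end{aligned}\tag{31}
$$

The transverse pion components of $\phi$ are $A(y,b)\,\mathbf b/b$, with $A$ real and even in $y$. In the chiral limit, $\boldsymbol\Pi\simeq r_0^2\nabla(1/r)$. For $y>0$ and large $b$, this gives

$$
A\simeq-2r_0^2\,yK_1(yb),\qquad n\simeq4r_0^4\,y^2\big[K_0^2(yb)+K_1^2(yb)\big], \tag{32}
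$$

where $K_0$ and $K_1$ are modified Bessel functions.

## VI. Orbital angular momentum

Let $\mathcal L(x,b,k)$ be the angular average of $(\mathbf b\times\mathbf k)\,\rho^{[\gamma^+]}$ in a proton with spin along the third axis. The distribution plotted in Ref. [13] is $(2\pi)^2bk\,\mathcal L$. The antiquark density is $\mathcal L(-x,b,k)$.

Section IV shows that $F_{1,4}^{u\pm d}$ is continuous at $x=0$. Quarks and antiquarks therefore have identical OAM phase-space densities at $x\to0^+$, in both isospin channels.

For the asymptotic isosinglet forms, we set $\lambda=1/(2I)$ and $a=3$. The static hedgehog has $\mathbf j=0$. Equation (16) multiplies $\Pi^1\pm i\Pi^2$ by $e^{\pm i\lambda z}$. Their transforms become $e^{\pm i\theta_b}A(y\mp\lambda,b)$, where $\theta_b$ is the azimuth of $\mathbf b$. Hence $\mathbf b\times\mathbf j=-\lambda\,\partial_yA^2$, while $n$ is unchanged at first order. The angular average of $(\mathbf b\times\mathbf k)(\mathbf k\cdot\mathbf j)$ is $k^2\,\mathbf b\times\mathbf j/2$, so

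$$
\mathcal L\simeq\frac{M_N\Psi_L}{2\pi I}\int_{|X|}^\infty dy\,\frac{|X|}{y}\,\big(-\partial_yA^2\big). \tag{33}
$$

At large distance, Eq. (32) gives $-\partial_yA^2=8r_0^4y^2b\,K_0K_1$, and thus

$$
\boxed{\ \mathcal L\simeq\frac{4M_Nr_0^4}{\pi I}\,\frac{\Psi_L(k^2)}{b^2}\;v\int_v^\infty du\,u\,K_0(u)K_1(u)>0\ } \tag{34}
$$

for quarks and antiquarks, at every $k>0$ and $v>0$. The relative error is $O(\ln b/b)$. The function of $v$ decays exponentially, so this tail is carried by partons with $|x|\lesssim1/(M_Nb)$.

At large momentum, we use $\int d^2b\,A^2=\frac1{2\pi}\int_y^\infty dq\,q\,(q^2-y^2)\,g^2$ and obtain

$$
\int d^2b\,\mathcal L=\frac{M_N\Psi_L}{2\pi^2I}\,|X|\int_{|X|}^\infty dq\,q\,(q-|X|)\,g^2(q)+O(k^{-3}). \tag{35}
$$

The leading term is the coefficient of the ultraviolet logarithm in the OAM distribution. It is strictly positive for every $x\neq0$, because the analytic function $g$ cannot vanish on a half-line.

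Equation (35) implies $F_{1,4}^{u+d}\propto k^{-4}$ in the forward limit. The chiral-odd correlators are $O(k^{-3})$, by Eq. (29) and Appendix B, so the pretzelosity $h_{1T}^\perp$ is $O(k^{-5})$. The bag-model relation $2F_{1,4}=h_{1T}^\perp$ [19] therefore fails for the unregularized Dirac sea.

## VII. Spin–orbit correlation

Let $\mathcal C(x,b,k)$ be the angular average of $(\mathbf b\times\mathbf k)\,\rho^{[\gamma^+\gamma_5]}$ for $u+d$ in an unpolarized proton. For $x>0$, the quark density is $\mathcal C^q(x)=\mathcal C(x)$ and the antiquark density is $\mathcal C^{\bar q}(x)=-\mathcal C(-x)$. Their integrals over $\mathbf b$ and $\mathbf k$ are $C^q(x)$ and $C^{\bar q}(x)$.

### A. The limit $x\to0$

Here $\mathcal C^q+\mathcal C^{\bar q}=[\mathcal C]_0$, which Eq. (26) determines in the whole phase space. The integral over $\mathbf b$ gives $k^2G_{1,1}/M_N^2$ at $\boldsymbol\Delta=0$, that is,

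$$
\int d^2b\,[\mathcal C]_0=-4M_N\Psi_L(k^2)\int d^3r\,\Sigma . \tag{36}
$$

This is negative for every $k>0$. Integrating over $\mathbf k$ and comparing with Eq. (27), we find

$$
\boxed{\ C^q(0^+)+C^{\bar q}(0^+)=-\big[q(0^+)+\bar q(0^+)\big]\ } \tag{37}
$$

The relation is exact in the regularized model at leading order in $1/N_c$. It does not depend on the profile, the quark mass, the pion mass, or the regulator masses. A proportionality between the SOC and the unpolarized density is also known at small $x$ in QCD, where it arises from gluon exchange [20].

The sign is also definite at each transverse position. Write

$$
\Psi_{12}=-\int_0^1du\,\Psi'\big(k'^2+u(1-u)\Delta_\perp^2\big),\qquad \mathbf k'=\mathbf k+(u-\tfrac12)\boldsymbol\Delta_\perp ,
$$

and integrate over $\mathbf k'$. The result is

$$
\int d^2k\,[\mathcal C]_0=2M_N\,b\,\partial_b\,\Xi(b), \tag{38}
$$

$$
\Xi(b)=\int\frac{d^2\Delta_\perp}{(2\pi)^2}\,e^{-i\boldsymbol\Delta_\perp\cdot\mathbf b}\,\tilde\Sigma\int_0^1du\int d^2k\,\Psi\big(k^2+u(1-u)\Delta_\perp^2\big).
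$$

By the product form in Eq. (7), $\Psi$ is the Laplace transform of a positive function. Thus $\Xi$ is the convolution of $\int dz\,\Sigma$ with a positive superposition of Gaussians. If $F$ rises monotonically from $-\pi$ to $0$, then $\int dz\,\Sigma$ decreases with $b$, and its Gaussian convolutions decrease strictly. For such profiles, Eq. (38) is negative at every $b>0$.

### B. Nonzero $x$

The second line of Eq. (31) gives, for $x>0$,

$$
\mathcal C^q\simeq\mathcal C^{\bar q}\simeq\frac{M_N\Psi_L}{2\pi}\int_X^\infty dy\,\Big(1-\frac Xy\Big)\,b\,\partial_bn . \tag{39}
$$

At large distance, we insert Eq. (32) and use $u\,\frac{d}{du}(K_0^2+K_1^2)=-2K_1^2-4uK_0K_1$. This yields

$$
\boxed{\ \mathcal C^{q,\bar q}\simeq-\frac{4M_Nr_0^4}{\pi}\,\frac{\Psi_L(k^2)}{b^3}\int_v^\infty du\,u\,(u-v)\big(K_1^2+2uK_0K_1\big)<0\ } \tag{40}
$$

with relative error $O(\ln b/b)$. The peripheral OAM and SOC share the momentum profile $\Psi_L$, but the SOC falls faster by one power of $b$.

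At large momentum, we use $\int d^2b\,n=\frac1{2\pi}\int_y^\infty dq\,q\,(\tilde\Sigma^2+q^2g^2)$ and find

$$
\int d^2b\,\mathcal C^{q,\bar q}=-\frac{M_N\Psi_L}{2\pi^2}\int_X^\infty dq\,q\Big(q-X-X\ln\frac qX\Big)\big(\tilde\Sigma^2+q^2g^2\big)+O(k^{-3}). \tag{41}
$$

The leading term is strictly negative, since $\ln(q/X)<q/X-1$ for $q>X$.

The equality of the quark and antiquark SOCs holds for the entire second-order term, at all $x$, $b$, and $k$. The reflection $(X,y)\to(-X,-y)$ changes Eq. (29) only through the sign of $\tilde\Pi^3$, which enters the isosinglet trace quadratically. The net sea SOC therefore starts at third order in $V$ and has no ultraviolet logarithm at fixed $x\ne0$, although its quark and antiquark parts each have one. This gives a mechanism for the cancellation observed in Ref. [13].

## VIII. Conclusions

We have obtained the discontinuous part of the leading-twist GTMD correlators of the CQSM to all orders in the chiral field. It fixes the isosinglet quark-plus-antiquark Wigner distributions of the unpolarized proton at $x\to0$, where the SOC per parton is exactly $-1$. We have also derived the large-distance and large-momentum forms of the isosinglet OAM and SOC. In these limits, the alignment pattern found numerically at $x=\pm0.1$ follows from explicit integrals of definite sign.

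We have not established these signs at every finite $(x,b,k)$, and integrated values such as the sea fraction of the OAM still require the numerical sums. The limit $N_c\to\infty$ is taken before $b\to\infty$. The sharp jumps belong to the model with a constant quark mass, and a momentum-dependent mass turns them into narrow crossovers [5]. Within the constant-mass model, Eqs. (23), (26), and (37) are exact benchmarks for calculations that remove the smearing.

## Appendix A: Bounds on the exact propagator

We set $M=1$ and use the norm of $L^2(\mathbb R^3)$. The essential spectrum of $H$ is $|E|\ge1$, and zero is not an eigenvalue. Hence $H^2\ge E_0^2$ for some $E_0>0$.

Since $\{\alpha^3,H\}=2p_z$,

$$
(2i\nu P_+-H)(2i\nu P_-+H)=-K,\qquad K=H^2-2i\nu p_z, \tag{A1}
$$

and the same holds with the two factors exchanged. We have $\mathrm{Re}\langle u,Ku\rangle=\|Hu\|^2$, and likewise for $K^\dagger$. Thus $K$ is invertible, with $\|K^{-1}\|\le E_0^{-2}$ and $\|HK^{-1}\|,\|K^{-1}H\|\le E_0^{-1}$. In addition, $\mathrm{Im}\langle u,(2i\nu P_+-H)u\rangle=2\nu\|P_+u\|^2$. These relations give

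$$
\|P_+R\|,\ \|RP_+\|\le\frac1{E_0},\qquad \|R\|\le\frac{2|\nu|}{E_0^2}+\frac1{E_0},\qquad \|P_+RP_+\|\le\frac1{2|\nu|}. \tag{A2}
$$

Introduce the boost $B=N^{1/2}P_++N^{-1/2}P_-$, with $N=\sqrt{1+\nu^2}$, and set $\mathcal R=BRB$. By Eq. (A2), $\mathcal R$ and $\mathcal R_0$ are bounded uniformly in $\nu$. By Eq. (5), $BVB=V$. Therefore

$$
T=B\,(V\mathcal RV)_{12}\,B,\qquad \mathcal R-\mathcal R_0=(1+\mathcal RV)\,\mathcal R_0V\mathcal R_0 . \tag{A3}
$$

For $|\nu|\ge1$ and $c=N/(2i\nu)$, the four blocks of Eq. (13) satisfy

$$
|\mathcal R_0(\mathbf p)-cP_+|\lesssim\frac{\mathbf p^2+1}{|D|}\le\Big(\frac{\mathbf p^2+1}{|\nu p_z|}\Big)^{1/4}. \tag{A4}
$$

Let $f=V|\mathbf p_2\rangle$. Its Fourier transform decreases rapidly and is at worst as singular as $1/|\mathbf p-\mathbf p_2|$, which occurs for $m_\pi=0$. It remains square integrable after multiplication by $[(\mathbf p^2+1)/|p_z|]^{1/4}$, uniformly for bounded $\mathbf p_2$. The same holds for $Vf$. Hence

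$$
\mathcal R_0f=cP_+f+O(|\nu|^{-1/4}),\qquad
\mathcal R_0V\mathcal R_0f=c\,\mathcal R_0P_-Vf+O(|\nu|^{-1/4})=O(|\nu|^{-1/4}).
$$

Equation (A3) now gives $\mathcal Rf=cP_+f+O(|\nu|^{-1/4})$, so that

$$
(V\mathcal RV)_{12}=c\,(V^2)_{12}P_-+O(|\nu|^{-1/4}).
$$

Restoring the factors $B$ proves Eq. (17). At fixed $\nu$, $T$ is continuous in $\mathbf p_1$ and $\mathbf p_2$, because $V|\mathbf p\rangle$ is continuous in norm.

For the rotating soliton, the boosted inverse propagator changes by $-\lambda(V'+\tau^aP_+/N)$. This perturbation is bounded uniformly in $\nu$. A Neumann series therefore bounds $\mathcal R$ for complex $\lambda$ in a small fixed disk. The free denominator changes by at most $|\lambda p_z|\le|\lambda||D|/2$, so Eq. (A4) also persists. The argument then applies to $V+\lambda V'$, uniformly in the disk, and Cauchy's formula bounds the derivative in $\lambda$.

For $m_\pi=0$, the operator $V'$ acting on a transverse wave packet gives a function that decays at least as $1/|z|$. Its Fourier transform has at most a logarithmic singularity in $p_z$, which is again sufficient.

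## Appendix B: Higher orders at large distance and large momentum

*Large distance.* By Eq. (A3), the integrand of Eq. (12) beyond second order is exactly

$$
N^{-1}P_+\mathcal R_0V\,(1+\mathcal RV)\,\mathcal R_0V\mathcal R_0V\mathcal R_0P_+ . \tag{B1}
$$

Smeared Wigner distributions are built from its matrix elements between states $\chi(\mathbf r_\perp-\mathbf b)e^{iXz}$, with $\chi$ smooth and rapidly decreasing. All transverse-momentum derivatives of $\mathcal R_0$ are bounded uniformly in $\nu$. The free propagators therefore preserve localization around $\mathbf b$ with any polynomial weight. Moreover,

$$
|V|\lesssim\frac{1+|\mathbf r_\perp-\mathbf b|^2}{b^2+z^2}.
$$

Each outermost $V$ thus produces a state of norm $O(b^{-3/2})$. The second $V$ from the right supplies a factor $O(b^{-2})$, and $1+\mathcal RV$ is bounded.

For $|\nu|>b$ there is an additional suppression. Since $P_+VP_+=0$, one of the two rightmost propagators must be replaced by the difference in Eq. (A4). The longitudinal momenta scale as $1/b$, so this gives a factor $(b/|\nu|)^{1/4}$. The total is bounded by

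$$
b^{-5}\int\frac{d\nu}{N}\,\min\{1,(b/|\nu|)^{1/4}\}=O(b^{-5}\ln b).
$$

Differentiation in $\lambda$ costs at most one power of $b$, because $V'$ decays more slowly than $V$ by one power of $r$.

*Large momentum.* Now choose $N=(k^2+|\nu|)/k$ in the boost. Equation (13) gives

$$
|\mathcal R_0(\mathbf p)|\lesssim\frac{1+|\mathbf p-\mathbf p_1|^2}{k},
$$

and Eq. (A2) gives $\|\mathcal R\|=O(k)$. Multiplication by $V$ preserves rapid decrease in $\mathbf p-\mathbf p_1$. Each free propagator therefore counts as $1/k$.

Every block other than $P_+\mathcal R_0P_+$ is of order $k/|D|$, and at least one of the two rightmost propagators is such a block. For $|\nu|>k^2$, it supplies a factor $(k^2/|\nu|)^{1/4}$. The term of order $V^n$ is thus bounded by

$$
k^{-n}\int\frac{d\nu}{k^2+|\nu|}\,\min\{1,(k^2/|\nu|)^{1/4}\}=O(k^{-n}).
$$

We terminate the expansion at sixth order, with the exact propagator in the middle. This costs a factor $k^2$, so the exact remainder is $O(k^{-4})$.

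In the third-order term, each $V$ anticommutes with $\gamma_5$. A chiral-even trace then requires one factor $\beta M$ from a numerator, which makes it $O(k^{-4})$ as well. The chiral-odd part is $O(k^{-3})$.

Derivatives in $\boldsymbol\Delta_\perp$ or $\lambda$ act on propagators or multiply $V$ by a coordinate. For $m_\pi>0$, neither changes these estimates.

## Appendix C: Analytic checks

First, the integral of Eq. (23) over $\mathbf k$ gives $[H^{u+d}]_{\pm\xi}=2M_Nf_\pi^2\tilde\Sigma$. This equals the jump of the approximate formula, Eq. (4.28), of Ref. [5].

Second, inserting Eq. (24) into $\widetilde E=(2/\xi)\int d^2k\,G_{1,3}$ gives $\int dx\,\widetilde E^{u-d}\simeq4g_AM_N^2/(-t)$. This is the pole required by axial current conservation.

Third, $\int_0^\infty du\,u^3K_0K_1=3\pi^2/64$. The integral of Eq. (34) over $x$ and $\mathbf k$ is therefore $3\pi f_\pi^2r_0^4/(16Ib^3)$. It agrees with the large-$b$ angular momentum density of the classical rotating pion field, $(f_\pi^2/2I)\int dz\,(b^2/r^2)\sin^2F$.

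Fourth, integrate the leading term of Eq. (35) over $x$ and replace $\int d^2k\,\Psi_L$ by $f_\pi^2$. The result is $I_\pi/(2I)$, where $I_\pi=\frac23f_\pi^2\int d^3r\,\sin^2F$ is the moment of inertia of the nonlinear sigma model.

Fifth, the integral in Eq. (40) tends to $3\pi^2/16$ as $v\to0$. Quarks and antiquarks together then give $-3\pi M_Nf_\pi^2r_0^4/(2b^3)$ after integration over $\mathbf k$. The same value follows from Eq. (38), since $\Xi\simeq\pi f_\pi^2r_0^4/(4b^3)$.

Finally, at fixed $t$ the profile cancels in the ratio of the jumps of $F_{1,1}^{u+d}$ in Eqs. (26) and (23). Reference [13] uses $t=-0.30\ \mathrm{GeV}^2$, $k=0.3$ GeV, and $\mathbf k\perp\boldsymbol\Delta_\perp$. With $M_N=1062$ MeV and $M_i=(350,634,1506)$ MeV [14], the jump at $\xi=0$ is $0.23$ times each jump at $\xi=0.2$. This is consistent with the much weaker sea contribution reported there at zero skewness.
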